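\documentclass{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{cite}

\begin{document}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\Tr}{{\rm Tr}}

\begin{center}

{\Large Twenty-seven zeros of a positive map: \\
   a sharp corner of the Kossakowski set}

\vspace{0.3cm}

Claude. Autonomous unpublished manuscript

\end{center}
\vspace{8mm}
{\bf Abstract}.
We construct an exposed, positive, trace preserving map of a qutrit with exactly $27$ zeros,
and show that the $72$--dimensional set of positive, trace preserving maps
has a corner of codimension $27$ at this point.
As a consequence, some separable states of two qutrits cannot be mixed from fewer
than $27$ pure product states. The previous record was ten.
\vspace{5mm}

\bigskip

Dimension three is the first one in which the positive maps of a quantum system are not understood.
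For a qubit, St{\o}rmer and Woronowicz \cite{St63,Wo76} reduced them to completely positive maps
and transposition. For a qutrit, the example of Choi \cite{Ch75} rules out such a reduction,
and Kossakowski added a whole class of further examples \cite{Ko03}.
In a note written in his memory, \.Zyczkowski \cite{Zy22} asked for a description of the
$72$--dimensional convex body ${\cal P}_3$ of positive, trace preserving maps of a qutrit,
and called this the Kossakowski problem.

No simple answer is to be expected. Finitely many maps do not generate all the others \cite{Sk16},
and the set has no semidefinite representation \cite{Fa21}.
Recent exact results concern special families \cite{PM26,Ru26}.
Here we ask how singular the boundary of ${\cal P}_3$ can be.

\medskip

The boundary is governed by zeros. A Hermiticity preserving map $\Phi$ has the Choi matrix
$W=\sum_{ij}|i\rangle\langle j|\otimes\Phi(|i\rangle\langle j|)$, which we identify with the {\sl form}
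\[
W(x,y)=\langle x\otimes y|W|x\otimes y\rangle=\langle y|\,\Phi(|\bar x\rangle\langle\bar x|)\,|y\rangle ,
\qquad x,y\in{\mathbb C}^3 .
\]
The map is positive if and only if the form is nonnegative, and it preserves the trace if and only if $\Tr_2W={\bf 1}$.
A {\sl zero} of a positive map is a point of $X={\mathbb{CP}}^2\times{\mathbb{CP}}^2$ at which $W$ vanishes.
It is {\sl nondegenerate} if the Hessian of $W$ there is positive definite.
Many familiar maps have continuous families of zeros. If the zeros are finite in number, how many can there be?

Hansen, Hauge, Myrheim and Sollid \cite{HHMS15,HM15} found numerically that a typical extremal map has nine.
For real forms in real vectors $x,y$, Quarez \cite{Qu15} proved that a finite zero set has at most ten points,
and Buckley and \v Sivic \cite{BS20} showed that ten occurs.
The dual question concerns the {\sl length} of a separable state, the least number of pure product states
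from which it can be mixed. Ha and Kye \cite{HK13,HK14} disproved a conjectured bound of nine for two qutrits.
They found states of length ten, and a face of the set of separable states which is a simplex with ten vertices.
Chen and {\DJ}okovi\'c \cite{CD16} posed the maximal length $L_{\max}$ as an open problem,
with $10\le L_{\max}\le 81$. We know of no later improvement of the lower bound.
It turns out that ten is far from the truth.

\medskip

{\bf Theorem.} {\sl There is a positive, trace preserving and unital map $\Phi$ of a qutrit with the following properties.

(a) It has exactly $27$ zeros. They are nondegenerate, and the $27$ projectors
onto the corresponding product vectors are linearly independent.

(b) It spans an exposed ray of the cone of positive maps. It is therefore an exposed point
of ${\cal P}_3$, and it is not decomposable.

(c) In suitable smooth coordinates centered at $\Phi$, the set ${\cal P}_3$ coincides
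near $\Phi$ with ${\mathbb R}^{45}\times[0,\infty)^{27}$.
For every $k\le27$ there are maps in ${\cal P}_3$, arbitrarily close to $\Phi$, with exactly $k$ zeros.}

\medskip

{\bf Corollary.} {\sl The set of separable states of two qutrits has an exposed face which is a simplex with $27$ vertices.
Each state in the relative interior of this face has a unique decomposition into pure product states,
and it has $27$ terms. Thus $L_{\max}\ge27$.
The separable states of length at least $27$ have positive volume, and there is a unital entanglement breaking
qutrit channel which needs exactly $27$ Kraus operators of rank one.}

\medskip

We first find a form with $27$ zeros which is nonnegative on a surface $S\subset X$.
We then add a large multiple of the squared equations of $S$ and correct the result slightly.
Gaining positivity by adding squares is an idea of Hilbert \cite{Re07}, used for positive maps in \cite{KMSZ19}.
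Extremality is proved by recovering the map from its zeros, as in \cite{HHMS15,BS20}.

\bigskip

Indices are taken modulo $3$, and $\omega=e^{2\pi i/3}$. As coordinates of $x\otimes y$ we use
\[
u_k=x_ky_{k+1},\qquad v_k=x_{k+1}y_k,\qquad
m=\tfrac13\sum_kx_ky_k,\qquad n_\pm=\tfrac13\sum_k\omega^{\pm k}x_ky_k .
\]
The substitutions $(x_k,y_k)\mapsto(\omega^kx_k,\omega^{-k}y_k)$ and $(x_k,y_k)\mapsto(x_{k+1},y_{k+1})$
generate a group $\Gamma\cong{\mathbb Z}_3^2$ acting on product vectors.
The nine bilinear forms $w_{ab}=\sum_k\omega^{ak}x_ky_{k+b}$ transform by its nine distinct characters.
Hence the $\Gamma$--invariant forms are the real combinations of the $|w_{ab}|^2$.
These are the operators diagonal in the Bell basis \cite{BHN06}, and both their partial traces
are multiples of the identity. One of them is
\begin{equation}\label{F}
F=507\Bigl(\Bigl|\sum_ku_k\Bigr|^2-\sum_k|u_k|^2\Bigr)+169\Bigl|\sum_kv_k\Bigr|^2+128\sum_k|v_k|^2+1137\,|m|^2 .
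\end{equation}
The map $\Phi$ will have a Choi matrix proportional to
\begin{equation}\label{W}
W_\varepsilon=\varepsilon^{-1}\bigl(|n_+|^2+|n_-|^2\bigr)+F+G_\varepsilon ,
\end{equation}
where $\varepsilon>0$ is small and $G_\varepsilon=O(\varepsilon)$ is $\Gamma$--invariant.

Let $S\subset X$ be given by $n_+=n_-=0$, that is, by $x_0y_0=x_1y_1=x_2y_2$.
This is the del Pezzo surface of degree six.
The differentials $dn_\pm$ are independent along $S$. Indeed, a relation $\sum c_k\,d(x_ky_k)=0$
with $\sum c_k=0$ and $c\ne0$ would force $x$ and $y$ to be multiples of the same basis vector,
and such a point is not on $S$.
Where $m\neq0$ on $S$, we normalize $m=1$. This part of $S$ is the torus
\[
u_0u_1u_2=1,\qquad v_k=1/u_k ,
\]
on which $\Gamma$ acts by $u\mapsto\omega u$ and by cyclic shifts.
We put $R_k=|u_k|^2$, and $(i,j,k)$ always denotes a cyclic permutation of $(0,1,2)$.
On the torus we have
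\begin{equation}\label{vv}
R_0R_1R_2=1,\qquad v_i\bar v_j=R_k\,\bar u_iu_j .
\end{equation}

\medskip

{\bf Lemma 1.} {\sl The form $F$ is nonnegative on $S$ and has exactly $27$ zeros there,
all nondegenerate along $S$. They form the $\Gamma$--orbits of the following five points,
where $z=\xi+i\eta$, $\xi=-20/39$, $\eta=\sqrt{952}/39$, so that $|z|^2=8/9$.}
\[
\begin{array}{lllll}
E: & x=(1,0,0),\ y=(0,1,0) & & & \mbox{(3 points)},\\[2pt]
A: & u=(1,\omega,\omega^2), & \bar A: & u=(1,\omega^2,\omega) & \mbox{(3 points each)},\\[2pt]
B: & u=(9/8,z,\bar z), & \bar B: & u=(9/8,\bar z,z) & \mbox{(9 points each)}.
\end{array}
\]

{\bf Proof.} Suppose first that $m=0$. Then $u_ku_{k+1}=(x_{k+1}y_{k+1})x_ky_{k+2}=0$,
so at most one $u_k$ is nonzero, and the first term of (\ref{F}) vanishes.
Hence $F\ge0$, with equality only if $v=0$, that is, on the orbit of $E$.
Near $E$ the surface is parametrized by $x=(1,st,s)$, $y=(st,1,t)$, which gives
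\begin{equation}\label{chart}
u=(1,st^2,s^2t),\qquad v=(s^2t^2,s,t),\qquad m=st .
\end{equation}
The quadratic part of $F$ is $169|s+t|^2+128(|s|^2+|t|^2)$, which is positive definite.

On the torus put $\sigma_1=\sum R_k$, $\sigma_2=\sum R_k^{-1}$ and
$D=\prod(3+R_k)=28+9\sigma_1+3\sigma_2$. By (\ref{vv}),
\[
F=297\sigma_2+1137+338\sum_k(3+R_k)\,\re(u_i\bar u_j).
\]
We complete the square and use the expansion
\[
\sum_kR_k(3+R_i)^2(3+R_j)^2=9\sigma_1\sigma_2+93\sigma_1+109\sigma_2+81
=\tfrac13\bigl[(3\sigma_2+31)D-(3\sigma_2-25)^2\bigr].
\]
The result is
\begin{equation}\label{square}
\frac F{169}=f(R)+D\,\Bigl|\sum_k\frac{u_k}{3+R_k}\Bigr|^2,\qquad
f=\frac{128}{169}(\sigma_2-3)-\frac43+\frac{(3\sigma_2-25)^2}{3D}.
\end{equation}

To show that $f\ge0$ we use the usual reduction to equal variables (compare \cite{Ti03}).
Fix $\sigma_2$. The admissible triples $R$ then form a compact set.
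If $\sigma_2=25/3$, then $f$ is a positive constant on it.
Otherwise $f$ is strictly decreasing in $\sigma_1$, so every minimizer of $f$ maximizes $\sigma_1$.
At such a point two of the $R_k$ coincide, since three distinct positive roots of
$t^3-\sigma_1t^2+\sigma_2t-1$ would survive a small increase of $\sigma_1$.
For $R=(s^{-2},s,s)$ one has
\[
\sigma_2-3=\frac{(s-1)^2(s+2)}s,\qquad
\frac{(3\sigma_2-25)^2}{3D}-\frac43=\frac{3s(s-1)^2(s-4)}{3s^2+1},
\]
and therefore
\begin{equation}\label{factor}
f=\frac{(s-1)^2(9s-8)^2(11s+4)}{169\,s\,(3s^2+1)}.
\end{equation}
Thus $f\ge0$, with exactly four zeros: $R=(1,1,1)$ and the three permutations of
$R=(81/64,\,8/9,\,8/9)$.

These zeros of $f$ are nondegenerate. At $(1,1,1)$ the permutation symmetry makes the Hessian
a multiple of the standard quadratic form in the variables $\log R_k$, and the multiple is positive by (\ref{factor}).
Near the other zeros write $R=(s^{-2},se^\tau,se^{-\tau})$. The function $f$ is even in $\tau$,
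and $\partial_s^2f>0$ at $s=8/9$, $\tau=0$ by (\ref{factor}).
At this point $\partial_sf=0$ reads $f_{\sigma_1}+sf_{\sigma_2}=0$. Since $f_{\sigma_1}<0$ and $s<1$,
\[
\partial_\tau^2f=2sf_{\sigma_1}+2s^{-1}f_{\sigma_2}=2(s-s^{-2})f_{\sigma_1}>0 .
\]

The last term of (\ref{square}) vanishes when the three numbers $u_k/(3+R_k)$ close up to a triangle.
For $R=(1,1,1)$ the triangle is equilateral. For the other three values of $R$
its sides are $24/91$, $6\sqrt2/35$, $6\sqrt2/35$, so it is not flat either.
It has two possible orientations, and the condition $u_0u_1u_2=1$ fixes it up to multiplication by a power of $\omega$.
This gives $4\cdot2\cdot3=24$ zeros, the orbits of $A,\bar A,B,\bar B$.

Finally, a null vector of the Hessian of $F$ at such a zero is null for both terms of (\ref{square}).
By the first term it changes only the phases of the $u_k$. By the second it keeps the triangle closed to first order,
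so it changes all three phases equally. Their sum is fixed, so the vector is zero. $\Box$

\medskip

Denote this set of $27$ points by ${\cal Z}$. Two further facts about it will be used twice.
First, since the triangle is closed and not flat, at each zero in the torus we have
\begin{equation}\label{area}
\im(u_i\bar u_j)=\frac{\Delta}{3+R_k},
\end{equation}
where $\Delta\ne0$ does not depend on $k$ and changes sign under $u\mapsto\bar u$.
Second, at $B$,
\begin{equation}\label{sums}
\sum_k\frac1{R_k}=\frac{985}{324}\ne3,\qquad \sum_k\frac1{3+R_k}=\frac{146}{195}\ne\frac34 .
\end{equation}
Hence the four zeros of $f$ give four affinely independent vectors $(1/R_k)_k$ in ${\mathbb R}^3$,
and likewise four affinely independent vectors $\bigl(1/(3+R_k)\bigr)_k$.
We say that a function $g$ on the torus has {\sl charge} $q\in{\mathbb Z}_3$ if $g(\omega u)=\omega^qg(u)$.

\medskip

{\bf Lemma 2.} {\sl The projectors onto the $27$ product vectors of ${\cal Z}$ are linearly independent.}

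\medskip

{\bf Proof.} We must show that complex combinations of forms take arbitrary values on ${\cal Z}$.
The forms $|u_k|^2$ take arbitrary values on the orbit of $E$.
It remains to find $24$ combinations which vanish on this orbit and are independent on the other $24$ zeros.
We need eight of charge $0$ and eight of charge $1$. The conjugates of the latter have charge $2$.
All the functions below come from products which vanish on the orbit of $E$.

In charge $0$ take $|m|^2=1$ and $|v_k|^2=1/R_k$, which are even under $u\mapsto\bar u$.
Take also $\im(u_i\bar u_j)$ and $3\,\im(u_i\bar u_j)-\im(v_i\bar v_j)$, which are odd.
By (\ref{vv}) and (\ref{area}), their values at the zeros are $\Delta/(3+R_k)$ and $\Delta$.
By the affine independence noted above, these eight functions are independent.

In charge $1$ consider
\[
g_k=u_k\bar m=u_k,\qquad g'_k=u_k\bar m-m\bar v_k=u_k(1-R_k^{-1}),
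\]
\[
g''_k=\bar u_iv_j-\bar u_jv_i=u_k(R_i-R_j),
\]
and their Fourier transforms $\hat g_c=\sum_k\omega^{ck}g_k$, $\hat g'_c$, $\hat g''_c$.
Different values of $c$ correspond to different eigenvalues of the cyclic shift, so they can be treated separately.
The functions $\hat g'_c$ and $\hat g''_c$ vanish at $A$ and $\bar A$. At $B$ they equal
\[
\hat g'_c=\frac{17}{72}-\frac14\re(\omega^cz),\qquad
\hat g''_c=-2i\Bigl(\frac{81}{64}-\frac89\Bigr)\im(\omega^cz),
\]
and at $\bar B$ one replaces $z$ by $\bar z$. The determinant of these four values is a nonzero multiple of
\[
\eta\Bigl(\xi-\frac{17}{18}\cos\frac{2\pi c}3\Bigr),
\]
which does not vanish for any $c$. This gives six independent functions.
Since $\hat g_{-1}(A)=\hat g_1(\bar A)=3$, the functions $\hat g_{\pm1}$ supply the last two. $\Box$

\medskip

{\bf Lemma 3.} {\sl If a form $G$ vanishes on ${\cal Z}$ together with its first derivatives along $S$,
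then $G$ is a multiple of $F$ on $S$.}

\medskip

{\bf Proof.} On $S$ the form $G$ is a Hermitian form in $m,u_k,v_k$.
By (\ref{chart}), the conditions on the orbit of $E$ remove the terms $|u_k|^2$
and the terms $\bar u_kv_l$ with $l\ne k$, together with their conjugates.
The set ${\cal Z}$ is invariant under $u\mapsto\omega u$ and $u\mapsto\bar u$.
So the remaining conditions hold separately for each charge, and in charge $0$
separately for the even and the odd part.

The part of charge $1$ is
$g=\sum_k(\alpha_ku_k+\beta_k/\bar u_k+\gamma_k\bar u_k/u_k)$.
At a critical point on the torus, neither $u_k\,\partial g/\partial u_k$ nor
$\bar u_k\,\partial g/\partial\bar u_k$ depends on $k$.
At $A$ and $\bar A$ these quantities are $(\alpha_k-\gamma_k)\omega^{\pm k}$ and
$(\gamma_k-\beta_k)\omega^{\pm k}$. Using both signs we get $\alpha_k=\beta_k=\gamma_k$.
Now $g(A)=g(\bar A)=0$ shows that $\gamma_k=\gamma$ does not depend on $k$.
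At $B$ the number $\gamma(u_k-\bar u_k/u_k)$ must be independent of $k$.
The bracket is real for $k=0$, while for $k=1$ its imaginary part is $\eta(1+9\xi/4)\neq0$.
Hence $g=0$, and the conjugate part of charge $2$ vanishes as well.

By (\ref{vv}), the even part of charge $0$ is
\[
c+\sum_kb_k/R_k+\sum_k(\alpha_k+\beta_kR_k)\,\re(u_i\bar u_j)
\]
with real coefficients. Differentiating in the phases and using (\ref{area}), we see that
$(\alpha_k+\beta_kR_k)/(3+R_k)$ is independent of $k$ at each zero of $f$.
From $R=(1,1,1)$ it follows that, after subtracting a multiple of $F$, we may assume $\beta_k=-\alpha_k$.
From $B$ we then get $-\frac{17}{273}\alpha_0=\frac1{35}\alpha_1=\frac1{35}\alpha_2$.
These equations and their cyclic shifts force $\alpha_k=0$.
What remains is $c+\sum b_k/R_k$, which is zero by affine independence.

The odd part of charge $0$ is
\[
\sum_k(\alpha_k+\beta_kR_k)\,\im(u_i\bar u_j)=\sum_k\bigl(\alpha_kR_k^{-1/2}+\beta_kR_k^{1/2}\bigr)\sin\theta_k ,
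\]
with new real coefficients and $\theta_k=\arg(u_i\bar u_j)$. At $A$ all $\theta_k$ equal $-2\pi/3$.
The derivatives in the phases show that $\alpha_k+\beta_k$ is independent of $k$, and the value at $A$ shows that it is zero.
The derivatives in the moduli then show that $\alpha_k=\alpha$ is independent of $k$.
By (\ref{area}) and (\ref{sums}), the value at $B$ is
$\alpha\Delta\sum(1-R_k)/(3+R_k)=-\alpha\Delta/195$. Hence $\alpha=0$. $\Box$

\medskip

We also need the derivatives of $F$ across $S$. At a pair $(x,y)$ representing a point of ${\cal Z}$,
the differential of $F$ along $S$ vanishes. Its holomorphic part can therefore be written uniquely as
\[
\partial F=\bar\nu_+\,dn_++\bar\nu_-\,dn_- .
\]
The Lagrange multipliers $\nu_\pm$ transform in the same way as $n_\pm$ under rescaling of $x,y$ and under $\Gamma$.

\medskip

{\bf Lemma 4.} {\sl The nine functions $\nu_+,\nu_-,m,u_k,v_k$ are linearly independent on ${\cal Z}$.}

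\medskip

{\bf Proof.} We may replace $m,u_k,v_k$ by $w_{00},w_{a1},w_{a2}$.
The nine functions then transform by distinct characters of $\Gamma$,
so it suffices to show that none of them vanishes on all of ${\cal Z}$.
The function $w_{00}$ is nonzero at $A$, and each $w_{a1}$ is nonzero at $E$.
The functions $w_{12}$, $w_{22}$ and $w_{02}$ are nonzero at $A$, $\bar A$ and $B$, respectively.
In the last case $w_{02}=\sum v_k=8/9-15/13$. Moreover, at $B$,
\[
x_0\frac{\partial F}{\partial x_0}=507\,u_0(\bar u_1+\bar u_2)+169\,v_2\sum_k\bar v_k+128|v_2|^2+379 .
\]
Exactly one of these terms, the second, is not real. Hence $(\nu_+,\nu_-)\ne0$ at $B$.
Complex conjugation of $x$ and $y$ preserves $F$ and gives $\nu_\pm(\bar B)=\overline{\nu_\mp(B)}$.
So each of $\nu_\pm$ is nonzero at $B$ or at $\bar B$. $\Box$

\bigskip

We can now leave the surface.

\medskip

{\bf Proof of the Theorem.} (a) By Lemma 2 and averaging over $\Gamma$, there is a five--dimensional space $U$
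of $\Gamma$--invariant forms on which evaluation at $E,A,\bar A,B,\bar B$ is bijective.
Near each $p\in{\cal Z}$ we pass to an affine chart of $X$, in which forms become functions.
We choose holomorphic coordinates $(\zeta,n)\in{\mathbb C}^2\times{\mathbb C}^2$ centered at $p$, with $n=(n_+,n_-)$.
In these coordinates $\partial_{\bar n}F(p)=\nu(p)$, where $\nu=(\nu_+,\nu_-)$.

For $G\in U$ put $H=F+G$. The critical points of $\varepsilon^{-1}|n|^2+H$ are the solutions of
\begin{equation}\label{crit}
\partial_{\bar\zeta}H=0,\qquad n+\varepsilon\,\partial_{\bar n}H=0 .
\end{equation}
These equations are smooth also at $\varepsilon=0$. For $\varepsilon=0$ and $G=0$ the origin is a solution.
The real Jacobian there is block triangular, and its diagonal blocks are
the Hessian of $F$ along $S$ (up to a constant factor) and the identity. It is invertible by Lemma 1.
So (\ref{crit}) has a unique solution near the origin, depending smoothly on $(\varepsilon,G)$.
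The critical value
\[
c_p(\varepsilon,G)=H+\varepsilon\,|\partial_{\bar n}H|^2 ,
\]
with the right side evaluated at this solution, is smooth as well.
We have $c_p(0,0)=0$, and the derivative of $c_p$ in $G$ at $(0,0)$ is evaluation at $p$.
By the choice of $U$ and the implicit function theorem, there is a smooth family $G_\varepsilon\in U$ with $G_0=0$
such that $c_p(\varepsilon,G_\varepsilon)=0$ for $p=E,A,\bar A,B,\bar B$.
This defines $W_\varepsilon$ in (\ref{W}).
Vanishing together with the first derivatives does not depend on the chart.
By $\Gamma$--invariance we thus obtain, for each $p\in{\cal Z}$,
a critical point $p_\varepsilon$ of $W_\varepsilon$ with value zero, and $p_\varepsilon\to p$ as $\varepsilon\to0$.

Take small disjoint open coordinate balls $N_p$ around the points $p$, independent of $\varepsilon$.
On $N_p$ the Hessian of $F+G_\varepsilon$ is bounded, and its $\zeta$--block is uniformly positive definite.
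After adding $\varepsilon^{-1}|n|^2$, the whole Hessian is positive definite for small $\varepsilon>0$.
So $W_\varepsilon$ is strictly convex on $N_p$. It is nonnegative there, and its only zero is the nondegenerate zero $p_\varepsilon$.

On the compact complement of these balls we evaluate forms on unit vectors.
By Lemma 1, $F$ is bounded below by a positive constant on a neighborhood of the part of $S$ lying in this complement.
Outside that neighborhood $|n|^2$ is bounded below by a positive constant.
Hence $W_\varepsilon>0$ on the complement for small $\varepsilon>0$.

Thus $W_\varepsilon$ is nonnegative and has exactly $27$ zeros.
Linear independence is an open condition, so Lemma 2 remains true for them.
Both partial traces of $W_\varepsilon$ equal the same positive multiple of the identity.
After rescaling, $W_\varepsilon$ is the Choi matrix of a positive, trace preserving and unital map $\Phi$.

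\smallskip

(b) We claim that for small $\varepsilon>0$ only the multiples of $W_\varepsilon$ vanish,
together with their first derivatives, at all the points $p_\varepsilon$.
Any form can be written uniquely as $\varepsilon^{-1}n^\dagger Qn+G$, where $Q$ is a Hermitian $2\times2$ matrix and
\[
G=G'(m,u,v)+2\,\re(\bar n_+\ell_++\bar n_-\ell_-),
\]
with $G'$ a Hermitian form and $\ell_\pm$ linear forms in $m,u_k,v_k$.
By (\ref{crit}), at $p_\varepsilon$ we have $n=-\varepsilon\nu_\varepsilon$ with $\nu_\varepsilon\to\nu(p)$.
The conditions at $p_\varepsilon$ therefore read
\[
G+\varepsilon\,\nu_\varepsilon^\dagger Q\nu_\varepsilon=0,\qquad
\partial_{\bar\zeta}G=0,\qquad \partial_{\bar n}G=Q\nu_\varepsilon .
\]
This linear system for $(Q,G)$ depends continuously on $\varepsilon$, including at $\varepsilon=0$.
Its rank cannot drop under a small perturbation. So it suffices to show that at $\varepsilon=0$
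every solution is a multiple of the solution $({\bf 1},F)$.

By Lemma 3, after subtracting such a multiple we may assume that $G$ vanishes on $S$.
The functions $m,u_k,v_k$ are linearly independent holomorphic functions on the torus, so $G'=0$ by polarization.
The last equation becomes
\[
\ell_\pm=Q_{\pm+}\nu_++Q_{\pm-}\nu_-\qquad\mbox{on }{\cal Z},
\]
and Lemma 4 gives $\ell_\pm=0$ and $Q=0$. This proves the claim.

A nonnegative form has vanishing derivatives at its zeros.
Hence the sum of the values at the $27$ points $p_\varepsilon$ is a functional which exposes the ray of $W_\varepsilon$.
A decomposable form on an extreme ray equals $|\ell(x,y)|^2$ or $|\ell(\bar x,y)|^2$ for some bilinear $\ell$,
and so has infinitely many zeros. Therefore $\Phi$ is not decomposable.

\smallskip

(c) Fix $\varepsilon$, let $W$ be the Choi matrix of $\Phi$, and evaluate forms on unit vectors.
Every form $G$ close to $W$ has exactly one local minimum near each zero of $W$, and is positive away from these zeros.
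The $27$ minimum values $\mu_p(G)$ depend smoothly on $G$, and $G$ is nonnegative if and only if all $\mu_p(G)\ge0$.
The differentials of the $\mu_p$ at $W$ are the evaluations at the zeros, which are independent by (a).

They remain independent on the $72$--dimensional space of forms with $\Tr_2G=0$.
Indeed, for any form $G$ put $K=\Tr_2G$ and
\[
G_K=\tfrac12\bigl((K\otimes{\bf 1})W+W(K\otimes{\bf 1})\bigr).
\]
Then $\Tr_2G_K=K$. Also $2G_K(x,y)$ is the derivative of $W(x+tKx,y)$ at $t=0$,
so $G_K$ vanishes at the zeros of $W$. Thus $G-G_K$ has zero partial trace and the same values at the zeros as $G$.
The $\mu_p$ can therefore be completed by $45$ further functions to local coordinates
on the affine space of trace preserving maps.
The number of zeros of a nearby positive map is the number of vanishing $\mu_p$, and (c) follows. $\Box$

\medskip

{\bf Proof of the Corollary.} The separable states $\rho$ with $\Tr\,W\rho=0$ form an exposed face.
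Every pure product state in a decomposition of such a $\rho$ is a zero of $W$.
By part (a), the face is a simplex with $27$ vertices, and the weights of the decomposition are unique.

The states of length at most $26$ form a compact set.
So all separable states close enough to the barycenter of the face have length at least $27$.
They have positive volume, because the separable states form a convex set with nonempty interior.
Finally, the barycenter is $\Gamma$--invariant, so both its marginals are maximally mixed.
It is thus the Choi state of a unital entanglement breaking channel,
and Kraus representations of this channel by operators of rank one correspond to
its decompositions into pure product states. $\Box$

\bigskip

This does not give a full characterization of ${\cal P}_3$, and the Kossakowski problem remains open.
The map (\ref{W}) is explicit only up to the correction $G_\varepsilon$, and we have not estimated
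how small $\varepsilon$ must be. Nor do we claim that $27$ is the largest possible number.
What the Theorem shows is that any description of ${\cal P}_3$ has to account for points at which $27$
smooth sheets of the boundary cross transversally, even among the maps diagonal in the Bell basis.
It suggests a smaller question, the complex counterpart of the one settled in \cite{Qu15,BS20}.

\medskip

{\bf Problem.} {\sl Can a positive map of a qutrit have finitely many zeros, but more than $3^3$ of them?}

\end{document}
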